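# A short proof that finite associative conformal algebras have finite faithful representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolesnikov proved that every finite torsion-free associative conformal algebra has a faithful module that is free of finite rank. We give a short, self-contained proof by writing the action down explicitly. In a separate section, we combine the same construction with the structure theory of D'Andrea and Kac to prove the corresponding statement for all finite torsion-free Lie conformal algebras.

## 1. Introduction

Let $k$ be a field of characteristic zero and $H=k[D]$. An *associative conformal algebra* is an $H$-module $C$ with a $k$-bilinear product $C\times C\to C[\lambda]$, written $a_\lambda b$, such that

$$(Da)_\lambda v=-\lambda\,a_\lambda v,\qquad a_\lambda(Dv)=(D+\lambda)(a_\lambda v),\tag{1}$$

$$a_\lambda(b_\mu v)=(a_\lambda b)_{\lambda+\mu}v\tag{2}$$

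for all $a,b,v\in C$. A *$C$-module* is an $H$-module $V$ with a $k$-bilinear map $C\times V\to V[\lambda]$ satisfying (1) and (2) for $v\in V$. It is *faithful* if $a_\lambda V=0$ implies $a=0$. The words *finite* (finitely generated), *free*, *torsion* and *rank* refer to the $H$-module structure. Since $k$ is infinite, we identify polynomials with the functions they define, and let $\lambda,\mu,t$ range over $k$.

**Theorem 1** (Kolesnikov [K1, Theorem 2]). *Every finite torsion-free associative conformal algebra has a faithful module that is free of finite rank.*

### Previous work

For an ordinary algebra, one adjoins a unit and takes the regular representation. For conformal algebras there is no evident way to adjoin a unit. Retakh [Re] asked whether it can be done, and [K1] shows that for infinite algebras it sometimes cannot.

The only earlier proof of Theorem 1 that I know is the one in [K1]. It presents $C$ as a quotient of a free associative conformal algebra and adjoins a generator with suitably chosen locality. It relies on Roitman's monomial basis of the free algebra [R1], and on four lemmas: a degree bound, a leading-term analysis, an embedding statement and a torsion-freeness statement.

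The Lie analogue of Theorem 1 is the conformal Ado problem (see [R2], [K2, Conjecture 1] and [K3]). Roitman [R2] embedded nilpotent Lie conformal algebras into nilpotent associative ones. Kolesnikov solved the problem for solvable algebras [K1, Theorem 7], and then for algebras whose solvable radical splits [K3].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses no free conformal algebras, normal forms, quotients or induction. Its only outside ingredient is that finite torsion-free $k[D]$-modules are free.

The idea is to dualize. For an ordinary algebra $A$, the dual of $A\oplus k1$ is $A^*\oplus k$, with action
$$a\cdot(f,c)=\big(x\mapsto f(xa),\ f(a)\big).$$
The unit does not occur in this formula, and the formula carries over to conformal algebras.

Section 3, which is not needed for Theorem 1, applies the construction to Lie conformal algebras.

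**Theorem 2.** *Every finite torsion-free Lie conformal algebra has a faithful module that is free of finite rank.*

To my knowledge this is new without the splitting hypothesis of [K3], although I have not been able to consult the related note [Ko]. Unlike Theorem 1, it depends on structure theory from [DK].

## 2. Proof of Theorem 1

Choose an $H$-basis $e_1,\dots,e_r$ of $C$. Let $C^*$ be the conformal dual, that is, the space of $k$-linear maps $f\colon C\to k[t]$, written $x\mapsto f_t(x)$, such that
$$f_t(Dx)=-t\,f_t(x).$$
Evaluation on the basis identifies $C^*$ with $k[t]^r$. Define $f^1,\dots,f^r\in C^*$ by $f^i_t\big(\sum_j p_j(D)e_j\big)=p_i(-t)$, and put $v_i=(f^i,0)\in C^*\oplus k$.

**Step 1: the operators.** For $a\in C$ and $\lambda\in k$, define a $k$-linear operator on $C^*\oplus k$ by

$$T_\lambda(a)(f,c)=\big(\,x\mapsto f_{t+\lambda}(x_t a),\ \ f_\lambda(a)\,\big).\tag{3}$$

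The first entry lies in $C^*$ because $(Dx)_ta=-t\,x_ta$. Its values on $e_1,\dots,e_r$ are polynomials in $t$ and $\lambda$, so $T_\lambda(a)v$ is polynomial in $\lambda$ for each $v$. The operator is $k$-linear in $a$, and

$$T_\lambda(Da)=-\lambda\,T_\lambda(a),\qquad T_\lambda(a)\,T_\mu(b)=T_{\lambda+\mu}(a_\lambda b).\tag{4}$$

For the first identity, note that $x_t(Da)=(D+t)(x_ta)$ and that $f_{t+\lambda}$ turns $D+t$ into $-\lambda$; also $f_\lambda(Da)=-\lambda f_\lambda(a)$. For the second, applying (3) twice gives
$$T_\lambda(a)T_\mu(b)(f,c)=\big(\,x\mapsto f_{t+\lambda+\mu}((x_ta)_{t+\lambda}b),\ \ f_{\lambda+\mu}(a_\lambda b)\,\big),$$
and $(x_ta)_{t+\lambda}b=x_t(a_\lambda b)$ by (2).

**Step 2: a finite-dimensional invariant subspace.** Let $E$ be the $k$-span of the $v_i$ and all the vectors $T_\lambda(a)v_i$. By the second identity in (4), $E$ is invariant under every $T_\lambda(a)$. By the first, it is enough to take $a\in\{e_1,\dots,e_r\}$ in the spanning set. So $E$ is spanned by the $v_i$ and the values of the $r^2$ polynomials $\lambda\mapsto T_\lambda(e_j)v_i$. Hence $\dim_kE<\infty$.

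**Step 3: the module.** On the finite free $H$-module $H\otimes_k E$, put

$$a_\lambda\big(h(D)\otimes v\big)=h(D+\lambda)\otimes T_\lambda(a)v.\tag{5}$$

This is polynomial in $\lambda$, and (4) gives the axioms (1) and (2). If $a=\sum_jp_j(D)e_j$, then the last entry of $T_\lambda(a)v_i$ is $p_i(-\lambda)$. So $a$ acts as zero only if every $p_i$ is zero, and the module is faithful. ∎

### Remarks

**Adjoining a unit.** The current algebra $H\otimes\operatorname{End}E$ has product $A(D)_\lambda B(D)=A(-\lambda)B(D+\lambda)$. By (4), the map $a\mapsto T_{-D}(a)|_E$ embeds $C$ into it. Thus $C$ lies in a finite associative conformal algebra with the two-sided unit $1\otimes\mathrm{id}$.

**The rank.** Write $(e_l)_\lambda e_j=\sum_iP^i_{lj}(\lambda,D)e_i$, with all $P^i_{lj}$ of total degree at most $d$, where $d\ge0$. The first entry of $T_\lambda(e_j)v_i$ sends $e_l$ to $P^i_{lj}(t,-t-\lambda)$, which has degree at most $d$ in $t$. So the module has rank at most $r(d+1)+1$. For $d=0$ this is the classical bound $r+1$.

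**Sources.** The conformal dual is standard. Step 2 is modelled on the usual proof that comodules over a coalgebra are locally finite. The observation behind it, that (1) removes $D$ from a left factor, also underlies [K1, Lemma 1(iii)].

## 3. Lie conformal algebras

A *Lie conformal algebra* $L$ has a bracket $[a_\lambda b]$ satisfying skew-symmetry, $[a_\lambda b]=-[b_{-\lambda-D}a]$. The bracket, and the action on any $L$-module, satisfy (1) and, in place of (2),
$$a_\lambda(b_\mu v)-b_\mu(a_\lambda v)=[a_\lambda b]_{\lambda+\mu}v.$$
Throughout this section $L$ is finite and torsion-free, with basis $e_1,\dots,e_r$.

Call a $k$-subspace of a module *invariant* if it is stable under all $a_\lambda$ with $a\in L$ and $\lambda\in k$. It need not be stable under $D$. Call a module *locally finite* if every finite subset lies in a finite-dimensional invariant subspace. An operator is *algebraic* if a nonzero polynomial over $k$ annihilates it. We write $a_0$ for $a_\lambda$ at $\lambda=0$.

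Recall that $L$ kills the torsion of any module. Indeed, $h(D)v=0$ gives $h(D+\lambda)(a_\lambda v)=0$, and for $h\neq0$ the top coefficient in $\lambda$ shows that $a_\lambda v=0$.

We use two results of D'Andrea and Kac [DK, §8]; see also [CK] for the description of the irreducible modules. Let $k=\mathbb C$, and let $V\ne0$ be a finite $L$-module.

* **Conformal Lie theorem.** If $L$ is solvable, then $V$ has a one-dimensional invariant subspace.
* **Conformal Cartan–Jacobson theorem** (the part we need). If $V$ is irreducible and the action is nonzero, then $V=H\otimes U$ with $\dim U<\infty$, where either $U$ is invariant, or some $a\in L$ acts by $a_\lambda u=(D+\alpha+\Delta\lambda)u$ for all $u\in U$, with $\alpha,\Delta\in\mathbb C$.

### 3.1. The dual module

Define $L^*$ and the $v_i$ as in Section 2. Make $M=L^*\oplus k$ a finite $H$-module by $D(f,c)=(tf,0)$, and put

$$T_\lambda(a)(f,c)=\big(\,x\mapsto -f_{t+\lambda}([a_\lambda x]),\ \ \lambda f_\lambda(a)\,\big).\tag{6}$$

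Skew-symmetry gives $f_{\lambda+\mu}([a_\lambda b])=-f_{\lambda+\mu}([b_\mu a])$. So (6) is formula (3) with an extra factor $\lambda$ in the last entry. This factor is borrowed from Kolesnikov's double construction [K1, Theorem 3].

**Lemma 3.** *The rule $a_\lambda v=T_\lambda(a)v$ makes $M$ a faithful $L$-module. If $M$ is locally finite, then $L$ has a faithful free module of finite rank.*

*Proof.* Polynomiality in $\lambda$ and the identities (1) follow from (6) as in Step 1. Applying (6) twice gives
$$T_\lambda(a)T_\mu(b)(f,c)=\big(\,x\mapsto f_{t+\lambda+\mu}([b_\mu[a_\lambda x]]),\ \ \lambda f_{\lambda+\mu}([a_\lambda b])\,\big).$$
Subtract the same expression with $(a,\lambda)$ and $(b,\mu)$ interchanged. By the Jacobi identity, the first entry becomes $x\mapsto-f_{t+\lambda+\mu}([[a_\lambda b]_{\lambda+\mu}x])$. By skew-symmetry, the last becomes $(\lambda+\mu)f_{\lambda+\mu}([a_\lambda b])$. Hence
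$$[T_\lambda(a),T_\mu(b)]=T_{\lambda+\mu}([a_\lambda b]).$$

For $a=\sum_j p_j(D)e_j$, the last entry of $T_\lambda(a)v_i$ is $\lambda p_i(-\lambda)$, so $M$ is faithful. If $M$ is locally finite, choose a finite-dimensional invariant subspace $E$ containing the $v_i$. Then (5) makes $H\otimes E$ a module, faithful for the same reason. ∎

### 3.2. Local finiteness

**Lemma 4.** *Let $k=\mathbb C$ and let $V$ be a finite $L$-module. Suppose that $L$ is solvable, or that every $a_0$ is algebraic on $V$. Then $V$ is locally finite.*

*Proof.* We first show that local finiteness is closed under extensions. Suppose that a submodule $W$ and the quotient $V/W$ are locally finite. Any finite subset of $V$ lies in a finite-dimensional subspace $E_1$ whose image in $V/W$ is invariant. The span $E_2$ of $E_1$ and all $a_\lambda E_1$ is finite-dimensional, as in Step 2, and $E_2=E_1+(E_2\cap W)$. Choose a finite-dimensional invariant subspace $E_3\subseteq W$ containing $E_2\cap W$. Then $E_1+E_3$ is invariant.

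Now we induct on the rank of $V$. The hypothesis passes to subquotients, and the torsion submodule is locally finite because $L$ kills it. So we may assume that $V$ is nonzero and torsion-free.

It suffices to find a nonzero finite-dimensional invariant subspace $U$. Indeed, each $U+DU+\dots+D^nU$ is then invariant, so $HU$ is a locally finite submodule, and $V/HU$ has smaller rank.

If $L$ is solvable, the conformal Lie theorem provides $U$. If $L$ kills a nonzero vector, take the line through that vector.

Otherwise, let $W$ be a nonzero submodule of least rank, and let $W'\neq0$ be the submodule generated by all $a_\lambda w$ with $w\in W$. For each nonzero submodule $W''\subseteq W$, the quotient $W/W''$ is torsion, so $W''\supseteq W'$. Thus $W'$ is irreducible, with nonzero action. Apply the Cartan–Jacobson theorem to $W'=H\otimes U$. In its second alternative, some $a_0$ would act on $W'$ as $D+\alpha$, which is not algebraic. So $U$ is invariant. ∎

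### 3.3. An ideal missing the centre

Let $Z$ be the centre of $L$, which is the kernel of the adjoint representation. The strategy of factoring out an ideal that misses $Z$ comes from [K3], as does the least-rank argument above. The next lemma finds such an ideal without a Levi decomposition.

**Lemma 5.** *Suppose that $\delta=[a_0\,\cdot\,]$ is not algebraic on $L$ for some $a\in L$. Then $L$ has an ideal $I\ne0$ such that $L/I$ is torsion-free and $I\cap Z=0$.*

*Proof.* The map $\delta$ is $H$-linear, kills $Z$, and satisfies
$$\delta[x_\lambda y]=[(\delta x)_\lambda y]+[x_\lambda(\delta y)].$$
Choose a nonzero polynomial $p$ over $k$ for which $J=p(\delta)L$ has least rank, and put
$$I=\{y\in L: h(D)y\in J\text{ for some }0\ne h\in H\}.$$
Then $I$ is nonzero and $\delta$-stable, $L/I$ is torsion-free, and $p(\delta)$ kills $L/I$. By the choice of $p$, for every nonzero polynomial $q$ over $k$, the submodule $q(\delta)I\subseteq I$ has the same rank as $I$. In particular $\delta$ is injective on $I$, so $I\cap Z=0$.

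It remains to show that $I$ is an ideal. Fix $\lambda\in k$, and let $X=L/(D+\lambda)L$, a finite-dimensional space on which $\delta$ acts. By (1), we may define
$$\Psi\colon I\to\operatorname{Hom}_k(X,L/I),\qquad \Psi(y)(x)=[x_\lambda y]+I.$$
Then $\Psi(\delta y)=\delta\circ\Psi(y)-\Psi(y)\circ\delta$.

Since $\delta$ is algebraic on both $X$ and $L/I$, the operator $\psi\mapsto\delta\circ\psi-\psi\circ\delta$ is a difference of commuting algebraic operators. It is therefore annihilated by some polynomial $q\ne0$, and so $\Psi$ vanishes on $q(\delta)I$.

Given $y\in I$, choose $0\ne h\in H$ with $h(D)y\in q(\delta)I$. Then
$$0=\Psi(h(D)y)=h(D+\lambda)\Psi(y).$$
As $L/I$ is torsion-free, $\Psi(y)=0$. Thus $[L_\lambda I]\subseteq I$ for every $\lambda\in k$, and $I$ is an ideal. ∎

### 3.4. Proof of Theorem 2

**The case $k=\mathbb C$.** If $L$ is solvable, Lemmas 3 and 4 already give the theorem, using only the conformal Lie theorem. In general we induct on the rank of $L$, the case $L=0$ being trivial.

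Suppose that every $\delta=[a_0\,\cdot\,]$ is algebraic on $L$. By (6), $T_0(a)(f,c)=(-f\circ\delta,0)$, so every $a_0$ is algebraic on $M$. Lemmas 4 and 3 then give the required module.

Otherwise, take $I$ from Lemma 5. By induction, $L/I$ has a faithful free module $N$ of finite rank. The direct sum of $N$ and the adjoint module $L$ is free of finite rank, and its kernel is $I\cap Z=0$.

**Arbitrary $k$.** The finitely many structure constants of $L$ generate a subfield of $k$ that embeds in $\mathbb C$. Extension of scalars preserves faithful free modules, so we may assume $k\subseteq\mathbb C$.

On a faithful free $(\mathbb C\otimes_kL)$-module of rank $n$, let $e_j$ act by the matrix $A_j(\lambda,D)$. The module axioms are polynomial equations over $k$ in the coefficients of the $A_j$. Faithfulness says that $A_1,\dots,A_r$ are linearly independent over $\mathbb C[\lambda]$. Expand their entries in powers of $D$. The resulting coordinate matrix over $\mathbb C[\lambda]$ has a nonzero $r\times r$ minor; let $c$ be a nonzero coefficient of that minor.

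Let $R\subseteq\mathbb C$ be the $k$-algebra generated by $c^{-1}$ and the coefficients of the $A_j$, and let $K$ be its quotient by a maximal ideal. By the Nullstellensatz, $K$ is a finite extension of $k$. The reduced matrices make $K[D]^n$ a $(K\otimes_kL)$-module, which is faithful because the minor remains nonzero. This module is therefore faithful for $L$, and it is free of finite rank over $k[D]$. ∎
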